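\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Rhombus tilings with a fixed rhombus in the centre]
{A short proof of Fischer's formulas for rhombus tilings of a hexagon
with a fixed rhombus in the centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fischer's formulas for the number of rhombus tilings of an
$a,b,c$ hexagon in which the central, or the `almost central', rhombus is prescribed.
If two sides of the hexagon are moved outwards, the probability of a rhombus changes by
a multiple of the product of two coefficients of polynomials $(y-z)^p(z-x)^q(x-y)^r$.
At the centre these coefficients are given by Dixon's identity, and the successive
changes are the terms of Fischer's sums.
\end{abstract}

\maketitle

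\noindent{\small\emph{Mathematics Subject Classification}: 05A15; 05A19, 05B45, 52C20}

\section{Introduction}

Fix positive integers $a$, $b$, $c$, and let $H(a,b,c)$ be the equiangular hexagon whose
sides have the lengths $a,b,c,a,b,c$ in cyclic order, drawn with the sides of length $c$
vertical. A \emph{rhombus} is the union of two equilateral unit triangles with a common
edge, and it is \emph{horizontal} if this edge is vertical. The rhombus tilings of
$H(a,b,c)$ are the pictures of the plane partitions in an $a\times b\times c$ box
\cite{DT}, so by MacMahon's theorem \cite{Mac} there are
\begin{equation}
M(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}
\end{equation}
of them.

How many of these tilings have a rhombus in the middle of the hexagon? Suppose that
$a\equiv b \pmod 2$. If $c$ has the other parity, the centre of the hexagon is the centre
of a horizontal rhombus, the \emph{central} rhombus. If $c$ has the same parity, the centre
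is the lowest vertex of a horizontal rhombus, the \emph{almost central} rhombus. Fischer
\cite[Theorems 1 and 2]{Fi} answered the question in both cases, and our purpose is to give
a simple proof of her two theorems. To state them, put
\begin{equation}\label{T}
T(A,B,C)=\frac{B}{B+C}\,
\frac{\binom{2A}{A}\binom{2B}{B}\binom{2C}{C}}{\binom{2A+2B+2C}{A+B+C}} .
\end{equation}

\begin{theo}[Fischer]\label{th1}
Suppose that the positive integers $a,b,c$ satisfy $a\equiv b\not\equiv c\pmod 2$, and put
$A=\lfloor a/2\rfloor$, $B=\lceil b/2\rceil$, $C=\lfloor c/2\rfloor$. The central rhombus
occurs in exactly
\begin{equation}\label{odd1}
M(a,b,c)\sum_{k=0}^{A}T(A-k,B,C+k)
\end{equation}
tilings of $H(a,b,c)$ if $a$ is odd, and in exactly
\begin{equation}\label{even1}
M(a,b,c)\sum_{k=1}^{A}T(A-k,B,C+k)
\end{equation}
tilings if $a$ is even.
\end{theo}

For $a=b$ the count goes back to Ciucu and Krattenthaler \cite{CK} and to Helfgott and
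Gessel \cite{HG}.

\begin{theo}[Fischer]\label{th2}
Suppose that the positive integers $a,b,c$ satisfy $a\equiv b\equiv c\pmod 2$, and define
$A,B,C$ as before. The almost central rhombus occurs in exactly
\begin{equation}\label{odd2}
M(a,b,c)\left(\frac{c}{a+c}\,T(A,B,C)+\sum_{k=1}^{A}T(A-k,B,C+k)\right)
\end{equation}
tilings of $H(a,b,c)$ if $a$ is odd, and in exactly
\begin{equation}\label{even2}
M(a,b,c)\left(\frac{a}{a+c}\,T(A,B,C)+\sum_{k=1}^{A}T(A-k,B,C+k)\right)
\end{equation}
tilings if $a$ is even.
\end{theo}

Here the case $a=b$ is due to Fulmek and Krattenthaler \cite{FK}. In \cite{Fi} the four
sums are written with Pochhammer symbols. They agree with ours term by term, as we check at
the end of the paper.

\medskip

Fischer's proof evaluates a lattice path determinant. She converts it into a triple sum,
finds its linear factors with the help of row dependencies guessed by computer, and
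determines the remaining factor by hypergeometric transformations and interpolation. In the
proof below we let the hexagon grow around the fixed rhombus instead. Lemma~\ref{move} says
how the probability of \emph{any} rhombus changes when two sides are moved outwards, and at
the centre the changes are the terms $T(A-k,B,C+k)$. Apart from the facts on plane
partitions just recalled, we quote only the beta integral and Dixon's binomial identity.

The idea of comparing regions of consecutive sizes is not new. Cohn, Elkies and Propp
\cite{CEP} use it for Aztec diamonds, where the change of a probability is a product of two
Krawtchouk polynomials. For hexagons, Johansson \cite[(4.37)]{Jo} writes the probability of
a rhombus as a sum of squares of Hahn polynomials. Closest to Lemma~\ref{move} is an
observation of Sch\"onfelder \cite[Section 3.1]{Sch}: when $a$ increases by one, the
probability changes by a product of two single sums. He deduces this from Fischer's triple
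sum and treats the two sums with Zeilberger's algorithm. We obtain such a factorisation
directly, for all the moves we need, from the fact that
$\partial_x+\partial_y+\partial_z$ annihilates $(y-z)^p(z-x)^q(x-y)^r$. The underlying
labelling of triangles by monomials comes from work on the weak Lefschetz property; see
Li and Zanello \cite{LZ} and Chen, Guo, Jin and Liu \cite{CGJL}.

In Section~\ref{sec:inv} we recall why the probability of a rhombus is an entry of an
inverse matrix. Section~\ref{sec:rec} contains Lemma~\ref{move}, and
Section~\ref{sec:coef} supplies the three coefficients that are needed at the centre. Both
theorems follow in Section~\ref{sec:proofs}.

\section{From rhombus tilings to an inverse matrix}\label{sec:inv}

From now on one of $a,b,c$ may be zero, in which case the hexagon is a parallelogram with
a single tiling. Put $n=a+b+c$ and let $e_1,e_2,e_3$ be the standard basis of
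$\mathbb R^3$. We work in the plane $x+y+z=n$, with the lines $z=\text{const}$ drawn
vertically. The lines on which some coordinate is an integer cut this plane into
equilateral triangles, whose side we take as the unit of length. Then $H=H(a,b,c)$ is the
region
\begin{equation}\label{hex}
0\le x\le b+c,\qquad 0\le y\le a+c,\qquad 0\le z\le a+b .
\end{equation}

We label a triangle by the integer parts $(i,j,k)$ of the coordinates of its interior
points. It is \emph{white} if $i+j+k=n-1$ and \emph{black} if $i+j+k=n-2$. The neighbours
of a black triangle $u$ are the white triangles $u+e_1$, $u+e_2$, $u+e_3$. With
\[
\ell=(b+c-1,\;a+c-1,\;a+b-1),
\]
a triangle $u$ lies in $H$ if and only if $0\le u\le \ell$ componentwise. The half-turn
about the centre of $H$ exchanges the colours and maps $u$ to
\[
\bar u=\ell-u .
\]
A horizontal rhombus consists of a white triangle $s$ and the black triangle $s-e_3$, and
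its vertical diagonal joins the points $s+e_1$ and $s+e_2$.

Let $K_H$ be the matrix whose rows and columns are indexed by the black and the white
triangles of $H$, respectively, with entry $1$ for neighbours and $0$ otherwise. Write
$\Pr_H(R)$ for the proportion of the tilings of $H$ that contain the rhombus $R$. The
following fact is classical (Kasteleyn \cite{Ka}, Kenyon \cite{Ke}).

\begin{lem}\label{inv}
The matrix $K_H$ is invertible. If the rhombus $R\subseteq H$ consists of the white
triangle $s$ and the black triangle $t$, then $\Pr_H(R)=K_H^{-1}(s,t)$.
\end{lem}

\begin{proof}
The non-zero terms in the expansion of $\det K_H$ correspond to the tilings. Every plane
partition can be emptied by removing one cube at a time. Each removal replaces the three
rhombi in a unit hexagon by the other three, and so multiplies the corresponding
permutation by a $3$-cycle. Hence all terms have the same sign, and $\det K_H\neq0$. The
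terms whose tilings contain $R$ add up to the cofactor of the entry $(t,s)$, and Cramer's
rule gives the claim.
\end{proof}

For a function $h$ on all triangles of one colour in the plane, let $Kh(u)$ be the sum of
the values of $h$ at the three neighbours of $u$. Lemma~\ref{inv} then says the following.
\emph{There is exactly one function $h$ on the white triangles such that}
\begin{equation}\label{green}
h=0\ \text{ outside } H,\qquad Kh(u)=\delta_{u,t}\ \text{ for all black $u$ in $H$},
\end{equation}
\emph{and it satisfies $h(s)=\Pr_H(R)$.}

\section{From the inverse matrix to a recurrence}\label{sec:rec}

For $\mu,\nu\in\{1,2,3\}$, let $H_{\mu\nu}$ be obtained from \eqref{hex} by raising the
upper bound for the $\mu$th coordinate by one and lowering the lower bound for the $\nu$th
coordinate by one. Its triangles are those with $-e_\nu\le u\le \ell+e_\mu$. A translation
by $e_\nu$ brings it back to the form \eqref{hex}, with $n+1$ in place of $n$. Thus its
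side lengths are
\begin{equation}\label{sides}
(a+1,\,b+1,\,c+1)-e_\mu-e_\nu ,
\end{equation}
provided that these are non-negative. Its centre is the centre of $H$ shifted by
$(e_\mu-e_\nu)/2$.

For integers $p,q,r\ge0$ put
\[
F_{p,q,r}=(y-z)^p(z-x)^q(x-y)^r,\qquad
\varphi_{p,q,r}(i,j,k)=i!\,j!\,k!\;[x^iy^jz^k]\,F_{p,q,r},
\]
where the brackets extract a coefficient, and where $\varphi_{p,q,r}(i,j,k)=0$ if an
argument is negative. We write $(a_1,a_2,a_3)=(a,b,c)$ and, whenever $a_\mu\ge1$, define a
function $f_\mu$ on the white triangles by
\[
f_1=a\,\varphi_{a-1,b,c},\qquad f_2=b\,\varphi_{a,b-1,c},\qquad f_3=c\,\varphi_{a,b,c-1}.
\]
These functions have two basic properties:
\begin{align}
f_\mu(v)&=0\quad\text{unless } 0\le v\le \ell+e_\mu, \label{supp}\\
Kf_\mu(u)&=0\quad\text{for every black triangle } u\ge0. \label{null}
\end{align}
The first is read off from the degrees in $x$, $y$ and $z$. The second holds because, for
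$p+q+r=n-1$ and a black triangle $(i,j,k)\ge0$,
\[
K\varphi_{p,q,r}(i,j,k)
=\partial_x^i\partial_y^j\partial_z^k\,(\partial_x+\partial_y+\partial_z)F_{p,q,r}=0 .
\]

\begin{lem}\label{move}
Suppose that $a_\mu,a_\nu\ge1$. If the rhombus $R\subseteq H$ consists of the white
triangle $s$ and the black triangle $t$, then
\begin{equation}\label{change}
{\Pr}_{H_{\mu\nu}}(R)-{\Pr}_H(R)
=(-1)^n\,\theta\,\frac{f_\mu(s)\,f_\nu(\bar t\,)}{a!\,b!\,c!\,n!},
\end{equation}
where $\theta=1$ if $\mu\ne\nu$, and $\theta=1-(n+1)/a_\mu$ if $\mu=\nu$.
\end{lem}

\noindent\textbf{Outline of the proof of Lemma~\ref{move}.}
We compare the solutions of \eqref{green} for the two hexagons. In Step~1 we show that on
$H$ they differ by a multiple of $f_\mu$. In Step~2 we find the multiple by summing
against a rotated copy of $f_\nu$.

\medskip
\noindent\textbf{Proof of Lemma~\ref{move} -- The details.}
The assertion is invariant under simultaneous cyclic permutations of $(x,y,z)$ and
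$(a,b,c)$, so we may take $\mu=3$. Put $H'=H_{3\nu}$, and let $h$ and $h'$ be the solutions
of \eqref{green} for $H$ and $H'$. By \emph{the strip} we mean the row of triangles
$(i,j,a+b)$ of $H'$. It lies outside $H$.

\smallskip
\textbf{Step 1: On $H$ we have $h'-h=\lambda f_3$ for a constant $\lambda$.}
Two consecutive white triangles of the strip have a common black neighbour $u\neq t$ in the
strip, and the third neighbour $u+e_3$ of $u$ lies outside $H'$. Since $Kh'(u)=0$, the
function $h'$ takes opposite values at the two white triangles. So there is a constant
$\lambda$ such that, throughout the strip,
\begin{equation}\label{strip}
h'(i,j,a+b)=\lambda\,(-1)^{a+j}\,(a+b)!\,c! .
\end{equation}
The coefficient of $z^{a+b}$ in $F_{a,b,c-1}$ is $(-1)^a(x-y)^{c-1}$. Hence, for
$i,j\ge0$, the right-hand side of \eqref{strip} equals $\lambda f_3(i,j,a+b)$.

Now consider $d=h'-h-\lambda f_3$. It vanishes at every white triangle $v\ge0$ outside
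$H$. Indeed, either $v$ lies in the strip, where we have just seen this, or $v$ lies
outside $H'$, where all three terms are zero. Moreover, $Kd(u)=0$ for every black triangle
$u$ of $H$, by \eqref{green} and \eqref{null}. All neighbours of such a $u$ are $\ge 0$, so
$K_H$ annihilates the restriction of $d$ to $H$. By Lemma~\ref{inv} this restriction is
zero. In particular,
\begin{equation}\label{lambda}
{\Pr}_{H'}(R)-{\Pr}_H(R)=h'(s)-h(s)=\lambda f_3(s).
\end{equation}

\textbf{Step 2: The value of $\lambda$.}
Put $g(u)=f_\nu(\bar u)$ for black $u$. By \eqref{supp}, $g(u)=0$ unless
$-e_\nu\le u\le\ell$, that is, unless $u$ lies in $H'$ and not in the strip. Summing
$g(u)h'(v)$ over all pairs of neighbours in two ways, we therefore get
\[
g(t)=\sum_{u\text{ black}}g(u)\,Kh'(u)=\sum_{v\text{ white in }H'}h'(v)\,Kg(v).
\]
If $v$ is not in the strip, then $\bar v\ge0$, and $Kg(v)=Kf_\nu(\bar v)=0$ by
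\eqref{null}. If $v=(i,j,a+b)$ is in the strip, then
\[
Kg(v)=g(v-e_3)=f_\nu(b+c-1-i,\;a+c-1-j,\;0).
\]
Every non-zero value $f_\nu(\cdot,\cdot,0)$ occurs in this way, because $(i,j,a+b)$ lies in
$H'$ whenever the black triangle $(i,j,a+b-1)$ does. Inserting \eqref{strip} and renaming
the indices, we obtain
\begin{equation}\label{pair}
f_\nu(\bar t\,)=\lambda\,(-1)^{c-1}(a+b)!\,c!\sum_{i+j=n-1}(-1)^jf_\nu(i,j,0).
\end{equation}
The beta integral $i!\,j!=(i+j+1)!\int_0^1x^i(1-x)^j\,dx$ shows that, for $p+q+r=n-1$,
\[
\sum_{i+j=n-1}(-1)^j\varphi_{p,q,r}(i,j,0)
=n!\int_0^1F_{p,q,r}(x,x-1,0)\,dx
=\frac{(-1)^{p+q}\,n!\,p!\,q!}{(p+q+1)!},
\]
since $F_{p,q,r}(x,x-1,0)=(x-1)^p(-x)^q$. Thus the right-hand side of \eqref{pair} is
$\lambda(-1)^n\,a!\,b!\,c!\,n!$ for $\nu=1,2$, and it is $-c/(a+b+1)=1/\theta$ times this
for $\nu=3$. Solving for $\lambda$ and substituting in \eqref{lambda} gives
\eqref{change}. \qed

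\section{Evaluation of the coefficients}\label{sec:coef}

For integers $A,B,C\ge0$ put
\begin{gather*}
S=A+B+C,\qquad m=(B+C,\;A+C,\;A+B),\\
D=D(A,B,C)=(-1)^S\,S!\,\frac{(2A)!\,(2B)!\,(2C)!}{A!\,B!\,C!}.
\end{gather*}
Dixon's identity (see \cite[(5.29)]{GKP}, where both sides are multiplied by a factor
independent of $k$) states that
\begin{equation}\label{dixon}
\sum_{k\in\mathbb Z}(-1)^{S+k}\binom{2A}{A+k}\binom{2B}{B+k}\binom{2C}{C+k}
=\frac{D}{(B+C)!\,(A+C)!\,(A+B)!}.
\end{equation}
The values of $\varphi_{p,q,r}$ are Clebsch--Gordan coefficients up to normalisation, and
in that setting evaluations like the following are well known; see, e.g., \cite{Do}.

\begin{lem}\label{coef}
We have
\begin{align}
\varphi_{2A-1,2B,2C}(m-e_2)&=\frac{D}{2(A+C)} &&\text{if } A\ge1, \label{c1}\\
\varphi_{2A,2B-1,2C}(m-e_1)&=-\frac{D}{2(B+C)} &&\text{if } B\ge1, \label{c2}\\
\varphi_{2A+1,2B-1,2C-1}(m-e_1)&=0 &&\text{if } B,C\ge1. \label{c3}
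\end{align}
\end{lem}

\begin{proof}
Write $[v]F$ for the coefficient of the monomial with exponent vector $v$. By the binomial
theorem, $[m]F_{2A,2B,2C}$ is the left-hand side of \eqref{dixon}. Replacing $x,y,z$ by
their reciprocals shows that, if $p+q+r$ is odd,
\begin{equation}\label{anti}
[v]F_{p,q,r}=-[w]F_{p,q,r}\qquad\text{whenever } v+w=(q+r,\;p+r,\;p+q).
\end{equation}
The case $v=w=m-e_1$ gives \eqref{c3}. For $F=F_{2A-1,2B,2C}$, \eqref{anti} gives
\[
[m]F_{2A,2B,2C}=[m]\bigl((y-z)F\bigr)=[m-e_2]F-[m-e_3]F=2\,[m-e_2]F,
\]
and \eqref{c1} follows from \eqref{dixon}. Likewise, for $F=F_{2A,2B-1,2C}$ we have
$[m]\bigl((z-x)F\bigr)=-2\,[m-e_1]F$, which yields \eqref{c2}.
\end{proof}

\section{The proofs of Theorem~\ref{th1} and Theorem~\ref{th2}}\label{sec:proofs}

For $a\equiv b\pmod 2$, let $P(a,b,c)$ be the proportion of the tilings of $H(a,b,c)$ that
contain the central or the almost central rhombus, whichever exists. By the half-turn
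symmetry, either of the two horizontal rhombi whose vertical diagonal ends at the centre
may serve as the almost central one. Let $A,C\ge0$ and $B\ge1$, and abbreviate
$T=T(A,B,C)$. The definitions of $D$ and $T$ give
\begin{equation}\label{DT}
\frac{D^2}{(2A)!\,(2B)!\,(2C)!\,(2S)!}=\frac{B+C}{B}\,T .
\end{equation}
In each application of Lemma~\ref{move} below, $n=2S$ is even.

\medskip
\noindent\textbf{Proof of Theorem~\ref{th1}.}
Take $(a,b,c)=(2A+1,2B-1,2C)$, and let $R$ be the central rhombus of $H$. Then
$s=\bar t=m-e_1$. By Lemma~\ref{coef},
\begin{equation}\label{values}
f_1(s)=-\frac{aD}{2(B+C)},\qquad f_2(s)=\frac{aD}{2(A+C+1)},\qquad
f_3(s)=0\quad(C\ge1).
\end{equation}
(For $f_2$, apply \eqref{c1} to $(A+1,B-1,C)$ and note that $b\,D(A+1,B-1,C)=aD$.) By
\eqref{DT},
\begin{equation}\label{norm}
\frac{D^2}{a!\,b!\,c!\,n!}=\frac{2(B+C)}{a}\,T .
\end{equation}
The hexagons $H_{11}$ and $H_{33}$ have the same centre as $H$, so $R$ is central in them
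too. For $H_{11}$ we have $\theta=-2(B+C)/a$. Thus Lemma~\ref{move} and \eqref{sides} give
\begin{align}
P(2A,2B,2C+1)&=P(2A+1,2B-1,2C)-T(A,B,C), \label{r1}\\
P(2A+2,2B,2C-1)&=P(2A+1,2B-1,2C)\qquad (C\ge1). \label{r2}
\end{align}
Applying both relations to $(A-1,B,C+1)$, we find for $A\ge1$ that
\[
P(2A,2B,2C+1)=T(A-1,B,C+1)+P(2A-2,2B,2C+3).
\]
For $A=0$ the left-hand side is zero, because the only tiling of the parallelogram
$H(0,2B,2C+1)$ has no horizontal rhombus. Induction on $A$ proves \eqref{even1}, and then
\eqref{r1} proves \eqref{odd1}. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{th2}.}
We use $H_{12}$, which has the side lengths $a,b,c+1$.

First keep $H$ and $R$ as above. The centre of $H_{12}$ is $s+e_1$, so $R$ is almost
central there. Lemma~\ref{move}, \eqref{values} and \eqref{norm} give
\[
P(2A+1,2B-1,2C+1)=P(2A+1,2B-1,2C)-\frac{2A+1}{2A+2C+2}\,T .
\]
By \eqref{r1}, this equals $P(2A,2B,2C+1)+\frac{2C+1}{2A+2C+2}\,T$. We have shown that
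$P(2A,2B,2C+1)=\sum_{k=1}^AT(A-k,B,C+k)$, so \eqref{odd2} follows.

Now take $(a,b,c)=(2A,2B,2C)$ with $A\ge1$, and let $R$ be the horizontal rhombus with
$s=m-e_2$, so that $\bar t=m-e_1$. It is almost central in $H$, whose centre is $m$, and
central in $H_{12}$. By Lemma~\ref{coef} we have $f_1(s)=AD/(A+C)$ and
$f_2(\bar t\,)=-BD/(B+C)$. Hence Lemma~\ref{move} and \eqref{DT} give
\[
P(2A,2B,2C+1)=P(2A,2B,2C)-\frac{A}{A+C}\,T ,
\]
and \eqref{even2} follows. \qed

\medskip
\noindent\textbf{Translation into Fischer's notation.}
Let $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$ and
$\omega_k=(\tfrac12)_k/k!=4^{-k}\binom{2k}{k}$, and put
\begin{align*}
\Pi&=4^A\,\frac{(2C)!\,(2B-1)!}{(2S-1)!}\binom{B+C-1}{B-1}\binom{S-1}{B-1},\\
\sigma_k&=(C+\tfrac12)_k\,(B+C)_k\,(C+k+1)_{A-k}\,(B+C+k+1)_{A-k}\;\omega_{A-k}.
\end{align*}
Each of the formulas (1.2)--(1.5) of \cite{Fi} is the product of $M(a,b,c)$, a prefactor
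and a sum. After substituting for $a,b,c$, and shifting the summation index by one in the
second formula, they read as follows, term by term:
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c}
(a,b,c)&\text{prefactor}&\text{sum}\\ \hline
(2A+1,2B-1,2C)&\Pi&\sum_{k=0}^A\sigma_k\\
(2A,2B,2C+1)&(C+\frac12)(B+C)\,\Pi&\frac{1}{(C+1/2)(B+C)}\sum_{k=1}^A\sigma_k\\
(2A+1,2B-1,2C+1)&\frac{c}{a+c}\,\Pi&\sigma_0+\frac{a+c}{c}\sum_{k=1}^A\sigma_k\\
(2A,2B,2C)&\Pi&\frac{a}{a+c}\,\sigma_0+\sum_{k=1}^A\sigma_k
\end{array}
\]
With $Q=(A+C)!\,S!\big/\bigl((\tfrac12)_C\,(B+C-1)!\bigr)$ we have
\[
\Pi=\frac{B\,\omega_B}{Q\,\omega_S},\qquad
\sigma_k=\frac{Q\,\omega_{A-k}\,\omega_{C+k}}{B+C+k}.
\]
Therefore $\Pi\sigma_k=T(A-k,B,C+k)$, and the four rows are \eqref{odd1}, \eqref{even1},
\eqref{odd2} and \eqref{even2}.

\end{document}
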